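\documentclass[a4paper]{amsart}

\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{amsthm,amsfonts,amssymb,enumerate,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Coro}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\title[On equivalence of costs in nonholonomic optimal control]{On equivalence of costs in nonholonomic optimal control: a de Rham type theorem and sub-Finsler rigidity}
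\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two costs for a control system are called \emph{equivalent} if they have the same extremal trajectories. We describe all pairs of equivalent costs for a mechanical system which is subject to an arbitrary bracket generating velocity constraint and is controlled by its acceleration. The costs are smooth, autonomous, strongly convex and superlinear in the control, and otherwise arbitrary. They are equivalent if and only if, near every configuration, the constraint is a direct product, the first cost is a sum of costs on the factors, and the second one is a combination of the same summands with constant weights, both up to total derivatives. No genericity or equiregularity is assumed. In particular, if the constraint fails to be a product near a single point, then the optimal trajectories determine every cost up to a constant factor and a total derivative. For costs depending on the velocity only, we prove that on fat distributions, and on a large class of distributions of arbitrary step, every sub-Finsler metric is determined by its unparameterized geodesics up to a constant factor and a closed one-form. On these distributions the analogue of Hilbert's fourth problem has only trivial smooth solutions.
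\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two Riemannian metrics with the same parameterized geodesics are locally obtained from one direct product by rescaling its factors \cite{E,dR}. Those with the same unparameterized geodesics were described by Levi-Civita \cite{LC}. Jean, Maslovskaya and Zelenko \cite{JMZ} studied the sub-Riemannian versions of these theorems as a model for the \emph{inverse optimal control problem}, in which a cost has to be recovered from its optimal trajectories. They asked whether non-uniqueness of the cost always comes from a product structure.

The applications behind this question, such as the analysis of human movement, differ from the sub-Riemannian model in two respects. The controls are forces and not velocities, and there is no reason for the unknown cost to be quadratic. The main purpose of this paper is to answer the question in that setting.

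Let $Q$ be a connected manifold and let $\Delta\subset TQ$ be a bracket generating distribution of rank $r$. The case $\Delta=TQ$ is allowed. In a local frame $X_1,\dots,X_r$ of $\Delta$, consider the control system
\begin{equation}\label{mech}
\dot q=\sum_{a=1}^r w_aX_a(q),\qquad \dot w=u,\qquad w,u\in\R^r .
\end{equation}
Its state $(q,w)$ is a point of $\Delta$. A change of frame is a feedback transformation, affine in $u$. A feedback of this kind brings to the form \eqref{mech} any mechanical system with the constraint $\dot q\in\Delta$ which is actuated in all directions of $\Delta$.

A \emph{cost} is a smooth function $L(q,w,u)$ such that $L_{uu}$ is positive definite and $L(q,w,u)/|u|\to\infty$ as $|u|\to\infty$, for each $(q,w)$. One minimizes $\int_0^TL\,dt$ with $T$ and the two end states fixed. The trajectories which satisfy the Pontryagin Maximum Principle, normal or abnormal, are called \emph{geodesics}.

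\begin{Def}
Two costs are \emph{equivalent} if every geodesic of either of them is locally a geodesic of the other one.
\end{Def}

Short arcs of normal geodesics are locally optimal \cite{AS}, and abnormal geodesics do not depend on the cost. Hence two costs with the same locally optimal trajectories are equivalent. We write $L\simeq L'$ if locally $L-L'=\dot\Theta+c$, where $\Theta$ is a function of $(q,w)$ and $c$ is a constant. If $L'\simeq\mu L$ with a constant $\mu>0$, then $L$ and $L'$ are \emph{trivially} equivalent. Our main result describes all equivalent pairs.

\begin{Theorem}\label{th:main}
Two costs $L,L'$ for the system \eqref{mech} are equivalent if and only if there are constants $0<\mu_1<\dots<\mu_s$ with the following property. Every point of $Q$ has a neighborhood on which
\[
(Q,\Delta)=(Q_1,\Delta_1)\times\dots\times(Q_s,\Delta_s),\qquad \dim Q_i>0,
\]
and over which, for some costs $L_i$ on the factors,
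\[
L\simeq\sum_{i=1}^sL_i(q_i,w_i,u_i),\qquad L'\simeq\sum_{i=1}^s\mu_iL_i(q_i,w_i,u_i).
\]
\end{Theorem}

The decomposition holds near every point, including singular points of $\Delta$, and for all velocities and controls. The number $s$ is the same at all points, which gives the following.

\begin{Coro}
If $\Delta$ has no nontrivial product structure near some point of $Q$, then any two equivalent costs for \eqref{mech} are trivially equivalent.
\end{Coro}

The hypothesis cannot be weakened locally, since any product carries nontrivially equivalent costs. The corollary applies, for instance, to all contact distributions and to all bracket generating distributions of rank $2$ with $\dim Q\geq3$.

Let us turn to costs which depend on the velocity only. A \emph{sub-Finsler metric} on a distribution $D\subset TM$ is a positive smooth function $F$ on $D\setminus0$, positively homogeneous of degree one, whose fiberwise Hessian $F''(v)$ is positive semidefinite with kernel $\R v$. Two such metrics are \emph{equivalent} if locally they have the same oriented unparameterized geodesics. For $D=TM$ there is no hope of an analogue of Theorem~\ref{th:main}. Already the metrics equivalent to the Euclidean one, which are the subject of Hilbert's fourth problem, depend on arbitrary functions \cite{AP}. We show that nonholonomic constraints can remove this freedom completely.

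\begin{Def}
A distribution $D$ of rank at least $2$ is \emph{ad-injective} at $x$ if, for some $v\in D_x$, the map $v'\mapsto[v,v']\bmod D$ on $D_x$ has kernel $\R v$. It is \emph{fat} at $x$ if $D_x\neq T_xM$ and the form $\langle\xi,[\cdot,\cdot]\rangle$ is nondegenerate on $D_x$ for every nonzero $\xi$ in the annihilator $D_x^\perp$.
\end{Def}

\begin{Theorem}\label{th:SF}
Let $D$ be a bracket generating distribution on a connected manifold, ad-injective or fat at each point of a dense set. Two sub-Finsler metrics on $D$ are equivalent if and only if $F_2=cF_1+\beta|_D$, where $c>0$ is a constant and $\beta$ is a closed one-form.
\end{Theorem}

Contact distributions and groups of Heisenberg type are fat. Free nonabelian Carnot groups of any step are ad-injective, and so are, on a dense set, all bracket generating distributions of rank $2$ in dimension at least $3$. Theorem~\ref{th:SF} is not a complete classification. We do not know whether its conclusion holds for every distribution with indecomposable Tanaka symbol.

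Both theorems rest on a general statement. Sub-Finsler metrics and costs for control-affine systems are both \emph{Lagrangians} on a distribution, in the sense of Subsection~\ref{se:lagr}. The \emph{transition operator} of two Lagrangians is the ratio of their fiberwise Hessians.

\begin{Theorem}\label{th:spec}
Let $F_1,F_2$ be equivalent Lagrangians on a bracket generating distribution $D$ on a connected manifold.
\begin{enumerate}[(i)]
\item The characteristic polynomial of the transition operator is constant along every normal geodesic of $F_1$.
\item If $D$ is ad-injective on a dense set, then this polynomial is constant. Let $\mu_1<\dots<\mu_s$ be its roots.
\item Assume in addition that $F_1,F_2$ come from costs $L,L'$ for a control-affine system, with $L$ superlinear in $u$. Then the eigenspaces do not depend on $u$. If $u=u_1+\dots+u_s$ is the corresponding decomposition, then $L=\sum\ell_i(x,u_i)$ for some functions $\ell_i$, and $L'-\sum\mu_i\ell_i$ is affine in $u$.
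\end{enumerate}
\end{Theorem}

Most earlier results on these questions concern quadratic costs. For sub-Riemannian metrics, the contact and quasi-contact cases were solved in \cite{Z}. A product structure at the level of the nilpotent approximation was found in \cite{JMZ}, and distributions of step $2$ were treated in \cite{LZ,SZ}. Jean and Maslovskaya studied linear-quadratic problems \cite{JM1} and quadratic costs on a class of control-affine systems \cite{JM2}. For non-quadratic costs the closest work is on the inverse problem of the calculus of variations for equations of higher order \cite{AT}. In particular, the case $\dim Q=1$ of Theorem~\ref{th:main} is essentially the uniqueness of the Lagrangian of a scalar fourth order equation, due to Fels \cite{Fe}. Without constraints, the integrals of Theorem~\ref{th:spec}\,(i) are well known \cite{HH,MT,Ta,B}.

Here is the plan of the proofs. As in \cite{Z,JMZ}, equivalence yields an orbital map $\Phi$ between the extremal flows. We do not compute $\Phi$, but use the second symplectic form which it defines on the space of extremals. Monotonicity of Jacobi curves (Section~\ref{se:prelim}) implies that the ratio of the two forms is diagonalizable, and this leads to Theorem~\ref{th:spec} in Section~\ref{se:orb}. In Section~\ref{se:mech} we use the fact that the image of $\Phi-\mu_i\,\mathrm{id}$ is coisotropic. Convexity forces the functions which vanish on this image to include many functions affine on the fibers, and their linear parts generate the factors in Theorem~\ref{th:main}. Section~\ref{se:SF} proves Theorem~\ref{th:SF} by averaging along certain volume preserving flows on the unit sphere and applying Minkowski's quadratic inequality.

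\section{Preliminaries}\label{se:prelim}

\subsection{Lagrangians and extremals}\label{se:lagr}

Let $M$ be a connected $n$-dimensional manifold and $D$ a bracket generating distribution of rank $m\geq2$. A \emph{Lagrangian} is a function $F$, positively homogeneous of degree one on a cone $\mathcal C\subset D$, of one of two kinds.
\begin{itemize}
\item[(SF)] $\mathcal C=D\setminus0$ and $F$ is a sub-Finsler metric.
\item[(CA)] $M=\R\times M_0$ is the extended state space of a system $\dot y=f_0+\sum u_af_a$ with pointwise independent $f_1,\dots,f_{m-1}$. The distribution $D$ is spanned by $\partial_t+f_0$ and the $f_a$, and $\mathcal C=\{dt>0\}$. The function $F$ is the homogeneous extension of a smooth function $L$ with $L_{uu}>0$ on $\{dt=1\}$.
\end{itemize}
In both cases $F''(v)$ is positive definite on $D_x/\R v$. Fix two Lagrangians $F_1,F_2$ on the same cone. Their transition operator $S_v$ on $D_x/\R v$ is defined by $F_2''=F_1''(S_v\cdot,\cdot)$. In case (CA) it equals $L_{uu}^{-1}L'_{uu}$. We normalize velocities to lie in the bundle $\cS=\{F_1=1\}$ in case (SF), and $\cS=\{dt=1\}$ in case (CA).

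Choose a local frame $X_1,\dots,X_n$ whose first $m$ elements span $D$. Write $v=\sum v_aX_a$ and $p_j=\langle p,X_j\rangle$. The \emph{normal extremals} of $F$ are the solutions of
\begin{equation}\label{PMP}
\dot x=v,\qquad \dot p_j=\sum_{a\leq m}v_a\langle p,[X_a,X_j]\rangle+X_jF,\qquad p|_D=d_vF .
\end{equation}
\emph{Abnormal extremals} are the solutions with $p\neq0$ and with $F$ replaced by $0$. Geodesics are the projections of extremals to $M$, regarded as oriented unparameterized curves. Equivalence is defined as in the introduction.

The normal extremals of $F_1$ are the trajectories of a vector field $\vec h$ on the $(2n-1)$-dimensional manifold
\[
N=\{(v,p):\ v\in\cS_x,\ p\in T_x^*M,\ p|_D=d_vF_1\}.
\]
Let $\pi:N\to M$ be the projection and $\cV=\ker\pi_*$. The pull-back $\omega$ to $N$ of the canonical symplectic form has kernel $\R\vec h$. The map $Y\mapsto Yp$ identifies $\cV$ with the annihilator $v^\perp\subset T^*_xM$.

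Put $\eta=d_vF_1$. This map immerses $\cS_x$ in $D_x^*$, and its tangent space is the annihilator of $v$. For $\xi\in D_x^\perp$ write $\xi(v,v')=\langle\xi,[v,v']\rangle$, and define a vector field $Z_\xi$ on $\cS_x$ by
\[
Z_\xi\eta=\xi(v,\cdot).
\]
Regard $(p_{m+1},\dots,p_n)$ as an element $\xi$ of $D^\perp$. Then \eqref{PMP} gives
\begin{equation}\label{split}
\vec h=Z_0+Z_\xi+(\Gamma\xi+e)\,\partial_\xi,
\end{equation}
where the vector field $Z_0$ and the functions $\Gamma,e$ are defined on $\cS$.

\subsection{Jacobi curves}

For a map $a$ from an open subset of $N$ to $T^*M$, covering the identity of $M$, let $\theta_a$ be the pull-back of the Liouville form. If $Y$ is vertical, then $d\theta_a(Y,Z)=\langle Ya,\pi_*Z\rangle$. Hence, for vertical fields $Y,Y'$,
\begin{equation}\label{leg}
d\theta_a(Y,Y')=0,\qquad d\theta_a(Y,[Y',\vec h])=\langle Ya,Y'v\rangle .
\end{equation}

The \emph{Jacobi curve} \cite{AG} of $\lambda\in N$ is the curve of Lagrangian subspaces $J(t)=e^{-t\vec h}_*\cV$ of $T_\lambda N/\R\vec h$. Its velocity is the symmetric form $\dot J(y,y')=\omega(y,\dot y')$ on $J(t)$. By \eqref{leg} it equals $-F_1''(Yv,Y'v)$. So it is semidefinite of rank $m-1$, and $J(t)/\ker\dot J(t)\cong D/\R v$.

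\begin{Lemma}\label{le:lin}
Let $J(t)$, $|t|<\varepsilon$, be a smooth curve of Lagrangian subspaces of a symplectic space $(\mathcal E,\omega)$, whose velocity is semidefinite of a fixed sign and of constant rank. Assume that, for every $\delta>0$, the spaces $J(t)$ with $0\leq t\leq\delta$ span $\mathcal E$. Let $\gamma=\omega(R\cdot,\cdot)$ be a skew form vanishing on every $J(t)$.

Then $R$ is diagonalizable over $\R$ and preserves $J(t)$. It induces an operator on $J(t)/\ker\dot J(t)$ which has the same eigenvalues as $R$, with multiplicities independent of $t$. In particular, if $\gamma(y,\dot y')$ vanishes on $J(0)$, then $\gamma=0$.
\end{Lemma}

\begin{proof}
The operator $R$ is self-adjoint for $\omega$. It preserves $J(t)$, because $J(t)$ is its own orthogonal. In Darboux coordinates and for small $t$, the space $J(t)$ is the graph of a symmetric matrix $A(t)$, with $A(0)=0$ and, say, $\dot A\geq0$. If $t>0$, a vector in $\ker A(t)$ lies in all $J(t')$ with $0\leq t'\leq t$, so it is orthogonal to $\mathcal E$. Thus $A(t)>0$.

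Choose $0<t_1<t_2$ with $A_1=A(t_1)<A_2=A(t_2)$. Decompose $y\in J(t_1)$ as $y_0+y_2$ according to $\mathcal E=J(0)\oplus J(t_2)$. The maps $y\mapsto y_0$ and $y\mapsto y_2$ are isomorphisms commuting with $R$. The form $\omega(y_0,y_2')$ on $J(t_1)$ has matrix $\pm(A_1-A_1A_2^{-1}A_1)$, so it is symmetric and definite. The operator $R$ is self-adjoint for it. Hence $R$ is diagonalizable over $\R$ on $J(t_1)$, and therefore on $\mathcal E$.

The eigenspaces of $R$ are symplectic and mutually orthogonal, and $J(t)$ is the sum of its intersections with them. The ranks of the velocities of these component curves are lower semicontinuous and have constant sum, so they are constant. None of them is zero, since a constant Lagrangian curve does not span. These ranks are the multiplicities of the induced operator. The last assertion follows from $\gamma(y,\dot y')=\dot J(Ry,y')$.
\end{proof}

\subsection{Ample extremals}

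Following \cite{ABR}, call $\lambda\in N$ \emph{ample} if $\vec h$ and the brackets $(\mathrm{ad}\,\vec h)^k\cV$, $k\geq0$, span $T_\lambda N$. The ample points form an open set $U$. Their Jacobi curves satisfy the spanning hypothesis of Lemma~\ref{le:lin}.

\begin{Prop}\label{pr:ample}
The set $U$ is dense in $N$.
\end{Prop}

\begin{proof}
Let $E$ be the span of $\vec h$ and all $(\mathrm{ad}\,\vec h)^k\cV$. Every open set contains an open set on which $E$ has constant rank. There $E$ is invariant under the flow, so its annihilator is locally spanned by one-forms $\alpha$ pulled back from the space of trajectories. Since $E\supset\cV$ and $\pi_*E\supset D$, such a form is $\theta_a$ for a map $a$ with values in $D^\perp$. By \eqref{leg}, $d\alpha$ vanishes on every $J(t)$, and $d\alpha(y,\dot y')=0$.

Let $\bar E=E_\lambda/\R\vec h$. It is spanned by the $J(t)$. Its $\omega$-orthogonal $K$ lies in every $J(t)$, so $d\alpha(K,\bar E)=0$. Lemma~\ref{le:lin}, applied in $\bar E/K$, shows that $d\alpha$ vanishes on $E$. Thus $E$ is involutive. As it contains $\cV$, it is locally the preimage of an involutive distribution on $M$, and this distribution contains $D$. Since $D$ is bracket generating, $E=TN$.
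\end{proof}

\section{Orbital map and separation in the controls}\label{se:orb}

From now on $F_1$ and $F_2$ are equivalent.

\subsection{The second symplectic form}

\begin{Lemma}
There is a smooth map $\Phi:U\to T^*M$ such that $\Phi(\lambda)|_D=d_vF_2$ and $t\mapsto\Phi(e^{t\vec h}\lambda)$ is a normal extremal of $F_2$ over the same curve.
\end{Lemma}

\begin{proof}
Let $\lambda\in U$. No arc of its geodesic around $t=0$ is abnormal. Indeed, adding multiples of an abnormal lift to $p$ gives other normal lifts of the same arc. This produces a nonzero vector common to all $J(t)$ with $t$ small, which is impossible because these spaces span. So a short arc is a normal geodesic of $F_2$, and its normal lift is unique. Let $\Phi(\lambda)$ be the value of this lift at $t=0$. By uniqueness, $\Phi$ is compatible with the flow.

Along a given curve, the solution of the differential equation \eqref{PMP} for $F_2$ is an affine function of $p(0)$. The conditions $p(t)|_D=d_vF_2$ are therefore affine equations for $p(0)$, depending smoothly on $\lambda$, with exactly one solution. Choosing $n$ independent equations among them shows that $\Phi$ is smooth.
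\end{proof}

The closed form $\omega'=d\theta_\Phi$ has $\vec h$ in its kernel, so it is invariant under the flow. Define $R$ on $TU/\R\vec h$ by $\omega'=\omega(R\cdot,\cdot)$. By \eqref{leg}, $\omega'$ vanishes on every $J(t)$, and the operator induced by $R$ on $D/\R v$ is $S_v$. Under the identification $\cV\cong v^\perp$ we have $RY=Y\Phi$ for $Y\in\cV$.

\subsection{First integrals}

\begin{proof}[Proof of Theorem~\ref{th:spec}, (i) and (ii)]
Let $\chi:\cS\to\R$ be a coefficient of the characteristic polynomial of $S_v$. Lemma~\ref{le:lin} gives $\vec h\chi=0$ on $U$, hence on $N$ by Proposition~\ref{pr:ample}. This is (i). By \eqref{split},
\begin{equation}\label{inv}
Z_\xi\chi=0\qquad\text{for all }\xi\in D^\perp .
\end{equation}
If $D$ is ad-injective at $x$, then for a dense set of $v\in\cS_x$ the covectors $\xi(v,\cdot)$ fill the annihilator of $v$. At such $v$ the fields $Z_\xi$ span $T_v\cS_x$. So $\chi$ is constant on $\cS_x$. By continuity $\chi$ is a function on $M$. By (i) its differential vanishes on $D$, so it is constant.
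\end{proof}

\begin{Prop}\label{pr:weyl}
If $S_v=c(x)\,\mathrm{Id}$ for all $v\in\cS_x$ and all $x$, then $c$ is constant and $F_2=cF_1+\beta|_D$ for a closed one-form $\beta$ on $M$.
\end{Prop}

\begin{proof}
The function $c$ is constant by Theorem~\ref{th:spec}\,(i), and $\beta_0=F_2-cF_1$ is linear on the fibers of $D$. By Lemma~\ref{le:lin}, $R=c\,\mathrm{Id}$. Hence the form $\theta_\Phi-c\,\theta_p$ on $U$ is closed. It vanishes on $\cV$, so it is locally the pull-back of a closed form on $M$. Thus $\beta_0$ has a closed extension $\beta$ near each point of the dense set $\pi(U)$.

The identity $\beta([X,Y])=X\beta(Y)-Y\beta(X)$ expresses the values of $\beta$ on iterated brackets of sections of $D$ in terms of $\beta_0$. Near any point of $M$ there is a frame of such brackets. So the local extensions agree and extend to a smooth form on $M$, which is closed by continuity.
\end{proof}

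\subsection{Separation in the controls}

We will twice use the following observation. Let $\Lambda$ be a distribution on $\R^r$ such that $\partial_ef\in\Lambda$ for all sections $e,f$ of $\Lambda$. Then $\Lambda$ is constant along its own curves, so a straight line tangent to $\Lambda$ at one point is tangent to it everywhere. The first step of the next proof is a convex form of the cylinder theorem of Hartman and Nirenberg \cite{HN}.

\begin{Lemma}\label{le:cyl}
Let $L,L'$ be smooth functions on $\R^r$, with $L$ superlinear and $L_{uu}>0$. If $P=L_{uu}^{-1}L'_{uu}$ has constant characteristic polynomial, then $P$ is constant.
\end{Lemma}

\begin{proof}
We use induction on the number $s$ of distinct eigenvalues $\mu_1<\dots<\mu_s$, the case $s=1$ being trivial. The function $G=L'-\mu_1L$ is convex, and $\Lambda=\ker G''$ is the first eigenspace. For sections $e,f$ of $\Lambda$ and any vector $z$, differentiating $G''f=0$ gives
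\[
G''(\partial_ef,z)=-G'''(e,f,z)=G''(\partial_zf,e)=0 .
\]
So $G$ is affine on every complete line tangent to $\Lambda$. A convex function which is affine on a line is affine, with the same slope, on all parallel lines. Hence $\Lambda$ is constant. In linear coordinates $u=(u_1,u')$ with $\Lambda=\{u'=0\}$, the function $G$ is the sum of a linear function and a function $G_0(u')$ with $G_0''>0$.

Put $\tilde L(p,u')=\min_{u_1}(L-\langle p,u_1\rangle)$. This function is smooth, concave in $p$ and superlinear in $u'$. Its Hessian $\tilde L_{u'u'}$ is the restriction of $L_{uu}$ to the $L_{uu}$-orthogonal complement of $\Lambda$, which is the sum of the other eigenspaces. So the pair $\tilde L(p,\cdot)$, $G_0$ has the constant eigenvalues $\mu_j-\mu_1$, $j>1$. By induction,
\[
\tilde L_{u'u'}(p,u')=G_0''(u')B(p),
\]
where $B(p)$ does not depend on $u'$, is self-adjoint for $G_0''(u')$, and has constant characteristic polynomial.

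Let dots denote derivatives in a fixed direction of the variable $p$. The function $\ddot{\tilde L}(p,\cdot)$ is nonpositive and has Hessian $G_0''\ddot B$. It cannot be strictly convex on a line, so $\ddot B$ has no positive eigenvalue. As $\ddot B$ is self-adjoint and has zero trace, it vanishes. Thus $B$ is affine in $p$. It is also bounded, so it is constant.

Now $\ddot{\tilde L}(p,\cdot)$ is affine and nonpositive, hence independent of $u'$. Therefore the mixed derivative $\tilde L_{pu'}$ is constant. The orthogonal complement of $\Lambda$ is tangent to the level sets of $L_{u_1}$, which are the graphs $u_1=-\tilde L_p(p,u')$. So this complement is constant, and on it $P=\mu_1+B^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spec}, (iii)]
By Lemma~\ref{le:cyl} the transition operator does not depend on $u$. Its eigenspaces are orthogonal for $L_{uu}$, so $L=\sum\ell_i(x,u_i)$. The function $L'-\sum\mu_i\ell_i$ has zero Hessian in $u$.
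\end{proof}

\section{Mechanical systems with constraints}\label{se:mech}

In this section we prove Theorem~\ref{th:main}. The ``if'' part is immediate. The normal extremals of $\sum L_i$ are the tuples $(p_i)$ of normal extremals of the $L_i$, and $(\mu_ip_i)$ is then a normal extremal of $\sum\mu_iL_i$. Adding $\dot\Theta+c$ to a cost only translates the covectors.

\subsection{Coisotropic submanifolds}

Let $L,L'$ be equivalent costs for \eqref{mech}. Here $M=\R\times\Delta$, with points $x=(t,q,w)$. A frame of $\Delta$ identifies $\Delta_q$ with $\R^r$. For a map $f:M\to\R^r$ we define the vector fields
\[
X_f=\sum f_aX_a,\qquad f^\uparrow=\sum f_a\partial_{w_a}
\]
on $M$, and we write $\partial_ef=e^\uparrow f$. All such maps below are independent of $t$. Thus $v=\partial_t+X_w+u^\uparrow$. Let $\cL(e,f)=[X_e,X_f]\bmod\Delta$ be the Levi bracket of $\Delta$. For a covector $p$ put $p_t=\langle p,\partial_t\rangle$ and $\rho=(\langle p,\partial_{w_a}\rangle)_a\in\Delta_q^*$.

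Since $[f^\uparrow,v]\equiv X_f \bmod D$, the distribution $D$ is bracket generating and ad-injective. So Theorem~\ref{th:spec} applies. The operator $P=L_{uu}^{-1}L'_{uu}$ depends only on $(q,w)$ and has constant eigenvalues $\mu_1<\dots<\mu_s$. Let $\Delta_i(x)\subset\Delta_q$ be its eigenspaces and $P_i$ the projections onto them. We have
\[
L=\sum\ell_i(x,u_i),\qquad L'=\sum\mu_i\ell_i(x,u_i)+\langle\beta(x),u\rangle+\beta_0(x),\qquad u_i=P_iu .
\]
If $s=1$ we are done by Proposition~\ref{pr:weyl}, so let $s\geq2$.

On $U$ put $E_i=\ker(\omega'-\mu_i\omega)$. This is an involutive distribution containing $\vec h$. By Lemma~\ref{le:lin}, $TU/\R\vec h$ is the $\omega$-orthogonal direct sum of the $E_i/\R\vec h$, and $\cV=\bigoplus V_i$ with $V_i=\cV\cap E_i$. By ampleness, $E_i$ is spanned by $\vec h$ and the brackets $(\mathrm{ad}\,\vec h)^kV_i$. Put
\[
E^i=\sum_{j\neq i}E_j,\qquad V^i=\bigoplus_{j\neq i}V_j,\qquad T_i(\lambda)=\pi_*E_i\cap\ker dt .
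\]
Then $\ker dt=\bigoplus T_i$, and $V^i\subset T_x^*M$ is the annihilator of $T_i+\R v$. Let $\bar T_i(\lambda)$ be the projection of $T_i(\lambda)$ to $T_qQ$.

\begin{Lemma}\label{le:cyc}
If $E^k$ is involutive on an open set, then $[E_i,E_j]$ has no component along $E_l$ there, whenever $i,j,l$ are distinct and one of them equals $k$.
\end{Lemma}

\begin{proof}
For sections $Y_i,Y_j,Y_l$ of $E_i,E_j,E_l$, put $\tau_l=\omega([Y_i,Y_j],Y_l)$, and define $\tau_i,\tau_j$ by cyclic permutation. The equations $d\omega=d\omega'=0$ give $\tau_i+\tau_j+\tau_l=0$ and $\mu_i\tau_i+\mu_j\tau_j+\mu_l\tau_l=0$. By hypothesis $\tau_k=0$, so all three vanish.
\end{proof}

Consider the map
\[
\Psi_i:U\to T^*M,\qquad \Psi_i(v,p)=\Phi(v,p)-\mu_ip .
\]
Let $\cI_i$ be the set of smooth functions, defined over open subsets of $M$, which vanish on its image. Let $\cR$ be the set of functions of $(x,\rho)$, and put
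\[
\Sigma_i=\{p\in T^*M:\ (\rho-\beta)|_{\Delta_i}=0\}.
\]
We normalize the Poisson bracket by $\{\langle p,Y\rangle,\langle p,Z\rangle\}=\langle p,[Y,Z]\rangle$. Note that $\{\cR,\cR\}\subset\cR$.

\begin{Lemma}\label{le:ideal}
\begin{enumerate}[(a)]
\item The set $\cI_i$ is closed under Poisson brackets.
\item If $h\in\cI_i$ does not depend on $p_t$, then its fiber derivative at $\Psi_i(\lambda)$ belongs to $T_i(\lambda)$.
\item A function in $\cR$ belongs to $\cI_i$ if and only if it vanishes on $\Sigma_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $\cV$ the differential of $\Psi_i$ is $R-\mu_i$, with kernel $V_i$ and image $V^i$. This gives (b). It also shows that the image of $\Psi_i$ is locally a submanifold of codimension $\dim V_i+1$. The symplectic form pulls back to $\omega'-\mu_i\omega$. So its kernel on this submanifold is $E_i/V_i$, of dimension $\dim V_i+1$. The submanifold is therefore coisotropic, which gives (a).

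At $\Psi_i(\lambda)$ we have $\rho=\beta+\sum_j(\mu_j-\mu_i)\,\partial_u\ell_j$. The gradient of $\ell_j$ maps $\Delta_j$ onto $\Delta_j^*$, and $U$ is dense. This gives (c).
\end{proof}

Let $\ell_j^*$ be the Legendre transform of $\ell_j$. Define
\[
K_i=\sum_{j\neq i}(\mu_j-\mu_i)\,\ell_j^*\Bigl(x,\frac{(\rho-\beta)|_{\Delta_j}}{\mu_j-\mu_i}\Bigr)-\beta_0,\qquad H_i=p_t+\langle p,X_w\rangle+K_i .
\]
At $\Psi_i(\lambda)$ one has $\langle p,v\rangle=L'-\mu_iL$. It follows that $H_i\in\cI_i$, and at this point $\partial_\rho K_i=u-u_i$. For every section $f$ of $\Delta_i$, the set $\cI_i$ also contains
\[
h_f=\langle\rho-\beta,f\rangle,\qquad k_f=\{h_f,H_i\}=\langle p,X_f\rangle+\kappa_f,\quad \kappa_f\in\cR .
\]
For a function $\varphi$ on $M$ we have $k_{\varphi f}=\varphi k_f$ on $\Sigma_i$.

We denote by $K_i''$ and $\kappa_f''$ the Hessians with respect to $\rho$ along $\Sigma_i$. They are quadratic forms on $\bigoplus_{j\neq i}\Delta_j^*$. The form $K_i''$ is block diagonal. It is negative definite on the blocks with $j<i$ and positive definite on those with $j>i$.

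\begin{Lemma}\label{le:basic}
\begin{enumerate}[(a)]
\item On $U$ we have $TQ=\bigoplus\bar T_i$ and $\bar T_i\cap\Delta=\Delta_i$. The kernel of the projection $T_i\to\bar T_i$ is $\Delta_i^\uparrow$.
\item For sections $e,f$ of $\Delta_i$ we have $\partial_ef\in\Delta_i$.
\item $\cL(w,P_iw)=0$ on $M$.
\item At every point of $\Sigma_i$, the form $K_i''+\sigma\kappa_f''$ is nondegenerate for all $\sigma\in\R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Lemma~\ref{le:ideal}\,(b), applied to $h_f$ and $k_f$, gives $\Delta_i^\uparrow\subset T_i$ and $\Delta_i\subset\bar T_i$. Since $\ker dt=\bigoplus T_i$ and $\Delta=\bigoplus\Delta_i$, this proves (a).

Next, $\{h_e,k_f\}\equiv\langle p,X_{\partial_ef}\rangle\bmod\cR$. So $\partial_ef\in\bar T_i\cap\Delta=\Delta_i$ on the dense set $\pi(U)$, and (b) follows.

Let $k=\langle p,X_f\rangle+\kappa\in\cI_i$, where $f$ is a section of $\Delta_i$ and $\kappa\in\cR$. Then
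\[
\{H_i,k\}\equiv\bigl\langle p,\ [X_w,X_f]+X_{\partial_zf}-X_{\partial_\rho\kappa}\bigr\rangle \mod\cR,\qquad z=\partial_\rho K_i .
\]
By Lemma~\ref{le:ideal} and (b) we get, at every $\lambda\in U$,
\begin{equation}\label{key}
[X_w,X_f]+X_{\partial_uf}-X_{\partial_\rho\kappa}\in\bar T_i(\lambda).
\end{equation}
Taking $k=k_f$ shows that $\cL(w,\Delta_i)\subset(\bar T_i+\Delta)/\Delta$. By (a), these subspaces of $TQ/\Delta$ are independent. Since $\sum_i\cL(w,P_iw)=\cL(w,w)=0$, each term vanishes on $\pi(U)$, hence everywhere. This is (c).

For (d), fix $x_0=(t_0,q_0,w_0)$ and $f_0\in\Delta_i(x_0)$. We may take $f=P_if_0$. By (b), on the whole line $w_0+\R f_0$ we have $f=f_0$ and $\partial_ff=0$. The functions $\{h_f,h_e\}$, for sections $e$ of $\Delta_i$, and $\{h_f,k_f\}-k_{\partial_ff}$ belong to $\cI_i\cap\cR$. So they vanish on $\Sigma_i$. Hence the Hamiltonian flow $\psi_\sigma$ of $h_f$ preserves $\Sigma_i$, and over our line $\{h_f,k_f\}=0$ on $\Sigma_i$.

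This flow covers the flow of $f^\uparrow$ and is affine on the fibers. So it is defined over the line for all $\sigma$, and
\[
H_i\circ\psi_\sigma=H_i+\sigma k_f\qquad\text{on }\Sigma_i\cap T^*_{x_0}M .
\]
The Hessian of the left-hand side has rank $r-\dim\Delta_i$ for every $\sigma$. This proves (d).
\end{proof}

Part (d) will play the role which the Riccati equation plays for complete totally geodesic foliations \cite{Fer}.

\subsection{The eigenspaces do not depend on the velocity}

By Lemma~\ref{le:basic}\,(b), the map
\[
f\longmapsto\partial_f(P_iw)=f+(\partial_fP_i)w
\]
sends $\Delta_i$ to itself. Let $\cO\subset M$ be the open set where this map is invertible for all $i$. It contains the set $\{w=0\}$ and the set $\{\partial_wP=0\}$. Differentiating Lemma~\ref{le:basic}\,(c) along $f\in\Delta_i$ gives $\cL(w,\partial_f(P_iw))=-\cL(f,P_iw)$. Therefore
\begin{equation}\label{levi}
\cL(w,\Delta_i)\subset\operatorname{span}\cL(\Delta_i,\Delta_i)\qquad\text{on }\cO .
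\end{equation}

\begin{Prop}\label{pr:ABC}
Over $\cO$ the following hold for every $i$.
\begin{enumerate}[(A)]
\item For each section $f$ of $\Delta_i$ there is a function $\langle p,Y_f\rangle+\varphi_f\in\cI_i$, where $\varphi_f$ is a function on $M$ and $Y_f=X_f+y^\uparrow$ for some $y:M\to\R^r$.
\item The subspace $\Delta_i$ is locally independent of $w$.
\item The distribution $E^i$ is involutive. On a dense open subset of $U$ over $\cO$, the space $\bar T_i$ is the span of the iterated brackets of sections of $\Delta_i$.
\end{enumerate}
\end{Prop}

\begin{proof}
We argue by induction on $i$, assuming (C) for all smaller indices.

\emph{Proof of (A).} Let $f,e$ be sections of $\Delta_i$ and $\Delta_j$, where $j\neq i$. The fields $f^\uparrow$ and $e^\uparrow$ lift to sections of $E_i$ and $E_j$. By Lemma~\ref{le:cyc} and the induction hypothesis,
\[
[f^\uparrow,e^\uparrow]\in\Delta_i^\uparrow+\Delta_j^\uparrow\ \text{ if }j<i,\qquad [f^\uparrow,e^\uparrow]\in\sum_{l\geq i}\Delta_l^\uparrow\ \text{ if }j>i .
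\]
Up to a function affine in $\rho$, we have $\kappa_f=\{h_f,K_i\}$. The $j$th summand of $K_i$ depends only on $x$ and on the functions $\langle p,e^\uparrow\rangle$ with $e\in\Delta_j$. Hence, on $\Sigma_i$, the function $\kappa_f$ is the sum of a function of $x$ and $(\rho|_{\Delta_j})_{j<i}$ and a function of $x$ and $(\rho|_{\Delta_j})_{j>i}$.

The form $K_i''$ is definite on each of these two groups of variables. So $(K_i'')^{-1}\kappa_f''$ is diagonalizable over $\R$. By Lemma~\ref{le:basic}\,(d) it has no nonzero real eigenvalue, so $\kappa_f''=0$. Thus $k_f$ coincides on $\Sigma_i$ with a function of the form required in (A).

\emph{Proof of (B).} Let $\mathcal N_i(x)\subset T_xM$ be the span of the fields $f^\uparrow$ and $Y_f$, for sections $f$ of $\Delta_i$, and of their iterated brackets. Each of these fields is the linear part of a fiberwise affine function in $\cI_i$. Hence
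\[
\mathcal N_i(x)\subset T_i(\lambda)\qquad\text{for all }\lambda\in U\text{ over }x .
\]
The projection of $[Y_e,Y_{e'}]$ to $TQ/\Delta$ is $\cL(e,e')$.

Fix $x\in\cO\cap\pi(U)$. By \eqref{levi}, the vector $[X_w,X_f]-X_y$ differs from the projection of an element of $\mathcal N_i(x)$ by a vector $z\in\Delta_q$. This vector does not depend on $\lambda$. Apply \eqref{key} to the function given by (A). We obtain
\[
z+\partial_uf\in\bar T_i(\lambda)\cap\Delta=\Delta_i(x)
\]
for all $\lambda\in U$ over $x$, and so for an open set of controls $u$. The left-hand side is affine in $u$. Therefore $\partial_uf\in\Delta_i$ for all $u$, and (B) follows by continuity.

\emph{Proof of (C).} Locally $\Delta_i$ is now a distribution on $Q$. Let $\fL_i$ be the span of the iterated brackets of its sections. We work on the dense open set where $\fL_i$ and $\Delta+\fL_i$ have locally constant rank. Since \eqref{levi} holds for an open set of $w$, we have $[\Delta,\Delta_i]\subset\Delta+\fL_i$. So the sections of $\Delta_i$ preserve $\Delta+\fL_i$, and so do their brackets. Thus
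\begin{equation}\label{cauchy}
[\Delta,\fL_i]\subset\Delta+\fL_i .
\end{equation}
The space $\mathcal N_i$ projects onto $\fL_i$, so $\fL_i\subset\bar T_i$. By Lemma~\ref{le:basic}\,(a), $\bar T_i\cap(\Delta+\fL_i)=\fL_i$.

Consider the vectors of $E_i\cap\ker dt$ whose projection to $TQ$ lies in $\fL_i$. They form a subbundle which contains $V_i$. The projection of $\vec h$ to $TQ$ lies in $\Delta$, so by \eqref{cauchy} this subbundle is invariant under $\mathrm{ad}\,\vec h$. Hence it is all of $E_i\cap\ker dt$. This proves that $\bar T_i=\fL_i$. Since $\mathcal N_i\supset\Delta_i^\uparrow$, it also proves that $T_i=\mathcal N_i$.

In particular $T_i(\lambda)$ depends only on $x$. So $V^i$ is tangent to the sections of the fiber $N_x$ by parallel affine subspaces of $T_x^*M$, and it is involutive.

For $Y\in E_i$ and sections $Z,Z'$ of $E^i$ put $\gamma_Y(Z,Z')=\omega(Y,[Z,Z'])$. This expression is tensorial, invariant under the flow, and zero if one of its arguments is $\vec h$. It vanishes for $Z,Z'\in V^i$. Now let $Y\in V_i$ at a point $\lambda$. By invariance, $\gamma_Y$ vanishes on all the Lagrangian subspaces $J(t)\cap(E^i/\R\vec h)$. For sections $Z,Z'$ of $V^i$, the field $[Z',\vec h]$ lies in $E^i$ and projects to $Z'v\in\bigoplus_{j\neq i}\Delta_j^\uparrow$. This space depends only on $x$, so it also contains $Z(Z'v)$. It is annihilated by $V_i$. Therefore
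\[
\gamma_Y(Z,[Z',\vec h])=\langle Yp,Z(Z'v)\rangle=0 .
\]
Lemma~\ref{le:lin}, applied in $E^i/\R\vec h$, gives $\gamma_Y=0$. The translates of $V_i$ by the flow span $E_i/\R\vec h$, so $\gamma_Y=0$ for all $Y\in E_i$. Thus $E^i$ is involutive on a dense subset of $U$ over $\cO$, and hence on all of it.
\end{proof}

By (B), the open set $\cO$ coincides with the closed set $\{\partial_wP=0\}$. It is nonempty, since it contains $\{w=0\}$. As $M$ is connected, $\cO=M$. So the $\Delta_i$ are distributions on $Q$, and Proposition~\ref{pr:ABC} holds over all of $M$.

\subsection{The product structure}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Let $\fL_i$ now denote the module generated by the iterated brackets of sections of $\Delta_i$. On a dense open subset of $Q$ we have $TQ=\bigoplus\fL_i$, by (C).

Let $i\neq j$. Lemma~\ref{le:basic}\,(c) holds for all $w$, so $\cL(\Delta_j,\Delta_i)=0$. By (C), $[E_i,E_j]\subset E_i+E_j$. Applying this to lifts of the fields $Y_f$ gives $[\Delta_i,\Delta_j]\subset\fL_i+\fL_j$ on a dense set. Together these two facts give
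\begin{equation}\label{comm}
[\Delta_i,\Delta_j]\subset\Delta_i+\Delta_j
\end{equation}
on a dense set, and hence on $Q$.

By \eqref{comm}, the sections of $\Delta_i$ preserve the module $\Delta_j+\fL_i$, so $[\Delta_j,\fL_i]\subset\Delta_j+\fL_i$. It follows that every partial sum of the $\fL_i$ is closed under brackets. In particular $\sum\fL_i$ spans $TQ$ at every point. The ranks of the $\fL_i$ are lower semicontinuous, and their sum is $\dim Q$ on a dense set. So their sum is $\dim Q$ everywhere, and each rank is constant.

By the Frobenius theorem, every point has a neighborhood $Q_1\times\dots\times Q_s$, with each $Q_i$ a ball, on which $\fL_i=TQ_i$. By \eqref{comm}, the subspace $\Delta_i\subset TQ_i$ is constant along curves tangent to $\Delta_j$, for $j\neq i$. By Chow's theorem it does not depend on $q_j$. Thus $\Delta$ is the product of the $\Delta_i$.

It remains to split the costs. Use a frame made of frames of the factors, and put $x_i=(q_i,w_i)$. If $f$ depends only on $q_i$, then $[X_w,X_f]\in TQ_i$. So \eqref{key} shows that the vector $y$ in (A) belongs to $\Delta_i$. Hence, at every point, the fields $f^\uparrow$, $Y_f$ and their brackets span exactly the tangent space to the $x_i$-factor.

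It follows that there is a smooth one-form $\beta^i$ along the $x_i$-factors such that $\langle p,Z\rangle-\beta^i(Z)\in\cI_i$ for all fields $Z$ tangent to them. It is unique, because a function of $x$ alone belongs to $\cI_i$ only if it is zero. It does not depend on $t$. By Lemma~\ref{le:ideal}\,(a) it is closed along these factors. So it is the differential with respect to $x_i$ of a function $\Theta_i(q,w)$.

Replace $L'$ by $L'-\dot\Theta_i$, which translates $\Psi_i$ by $-d\Theta_i$. Then the momenta conjugate to $x_i$ belong to $\cI_i$. In particular $L'-\mu_iL$ does not depend on $u_i$. Taking the brackets of these momenta with $H_i$ gives $\partial_{x_i}K_i\in\cI_i$, so $K_i$ does not depend on $x_i$. Neither does its Legendre transform $L'-\mu_iL$. Returning to the original $L'$, we have proved that for each $i$ the function $L'-\mu_iL$ is, up to a total derivative, independent of $(q_i,w_i,u_i)$.

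Fix a point $(q_1^0,\dots,q_s^0)$. Let $\varepsilon_i$ be the operator which substitutes the equilibrium $(q_i^0,0,0)$ for $(q_i,w_i,u_i)$, and let $\delta_i=1-\varepsilon_i$. These operators commute and preserve the relation $\simeq$. We have $\delta_iL'\simeq\mu_i\delta_iL$. For $i\neq j$ it follows that $\mu_i\delta_i\delta_jL\simeq\delta_i\delta_jL'\simeq\mu_j\delta_i\delta_jL$. Hence $\delta_i\delta_jL\simeq0$ and $\delta_i\delta_jL'\simeq0$. Expanding $1=\prod(\delta_i+\varepsilon_i)$, we obtain
\[
L\simeq\sum L_i,\qquad L'\simeq\sum\mu_iL_i,\qquad\text{where }L_i=\delta_i\prod_{j\neq i}\varepsilon_j\,L .
\]
Each $L_i$ is a cost on the $i$th factor.
\end{proof}

\subsection{Two counterexamples}

The next remarks show that Theorem~\ref{th:main} is not local in the velocities, and that Theorem~\ref{th:spec}\,(iii) cannot be improved to a product theorem for all ad-injective systems.

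\begin{rk}
On $Q=\R^2$ consider, for $\dot q_1>0$, the functions
\[
\ddot q_1^{\,2}+\mu\,\dot q_1\Bigl(\frac{d^2q_2}{dq_1^2}\Bigr)^2,\qquad\mu>0 .
\]
They are positive definite quadratic forms in $\ddot q$. For every $\mu$ the geodesics are the curves for which $q_1$ is a cubic polynomial in $t$ and $q_2$ is a cubic polynomial in $q_1$. The transition operator of two such functions has the eigenvector $\dot q$, so they do not split.
\end{rk}

\begin{rk}
The system
\[
\dot y_1=y_2,\quad \dot y_2=u_1,\quad \dot z=e^{y_1},\quad \dot y_3=e^{y_1}y_4,\quad \dot y_4=e^{y_1}u_2
\]
is bracket generating and ad-injective. The costs $u_1^2+\mu e^{y_1}u_2^2$, $\mu>0$, are all equivalent, because the integral of the second term is $\mu\int(d^2y_3/dz^2)^2dz$. In other words, the second subsystem runs on a clock $z$ driven by the first one. The space $T_1$ associated with the control $u_1$ contains $\partial_z+y_4\partial_{y_3}+u_2\partial_{y_4}$ and depends on $u_2$. This is impossible for a product.
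\end{rk}

\section{Sub-Finsler metrics}\label{se:SF}

We prove the ``only if'' part of Theorem~\ref{th:SF}, the converse being obvious. By Proposition~\ref{pr:weyl} and continuity, it suffices to prove the following: at each point $x$ where $D$ is ad-injective or fat, $F_2-cF_1$ is linear on $D_x$ for some number $c$.

\subsection{Minkowski's inequality and the ad-injective case}

The map $\eta$ identifies $\cS_x$ with the boundary of the convex body $K\subset D_x^*$ whose support function is $F_1$. Let $\nu$ be the cone measure on this boundary. If $F_1^*$ is the dual norm, then $Z_\xi$ is the restriction of the vector field $\xi(dF_1^*,\cdot)$. This field has zero divergence and preserves $F_1^*$. So the flows of the $Z_\xi$ preserve $\nu$.

For a function $G$ on $D_x\setminus0$, smooth and positively homogeneous of degree one, define $S_G$ by $G''=F_1''(S_G\cdot,\cdot)$. The integral $\int_{\cS_x}G\,\tr S_{\tilde G}\,d\nu$ is a positive multiple of the mixed volume $V(G,\tilde G,K,\dots,K)$, extended by linearity to differences of support functions. In particular it is symmetric in $G$ and $\tilde G$. We use Minkowski's quadratic inequality and its equality case for smooth bodies \cite[Section 7.6]{Sch}, in the following form.

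\begin{Theorem}[Minkowski, Hilbert, Aleksandrov]\label{th:mink}
If $\int_{\cS_x}G\,d\nu=0$, then $\int_{\cS_x}G\,\tr S_G\,d\nu\leq0$, with equality only if $G$ is linear.
\end{Theorem}

Suppose that $D$ is ad-injective at $x$. As in the proof of Theorem~\ref{th:spec}\,(ii), $\tr S_v$ is constant on $\cS_x$. Call this constant $(m-1)c$ and put $G=F_2-cF_1$. Then $\tr S_G=0$. By symmetry, $(m-1)\int G\,d\nu=\int F_1\tr S_G\,d\nu=0$. So $G$ is linear by Theorem~\ref{th:mink}.

\subsection{The fat case}

Suppose that $D$ is fat at $x$, and hence near $x$. Put $\eta'=d_vF_2$ and write $\Phi=(\eta',\xi')$ as in \eqref{split}. The equations \eqref{PMP} for $F_2$ read
\[
Z_0\eta'+Z_\xi\eta'=\xi'(v,\cdot)+a,\qquad \vec h\xi'=\Gamma\xi'+e',
\]
where $a$ and $e'$ are functions on $\cS$. The map $\xi'\mapsto\xi'(v,\cdot)$ is injective. So the first equation shows that $\xi'=A\xi+\xi'_0$, with $A$ and $\xi_0'$ smooth on $\cS$. Its terms linear in $\xi$, and the terms of the second equation quadratic in $\xi$, give
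\begin{equation}\label{A}
Z_\xi\eta'=(A\xi)(v,\cdot),\qquad (Z_\xi A)\xi=0 .
\end{equation}

From now on we work on $\cS_x$ and put $W=D_x^\perp$. The first relation in \eqref{A} shows that $A$ is conjugate to the restriction of the transpose of $S_v$ to an invariant subspace. So $A$ is diagonalizable over $\R$. By \eqref{inv}, its eigenvalues are constant along the flows of all the $Z_\xi$.

Along a trajectory of $Z_\xi$ we have $\xi(\int_0^Tv\,dt,\cdot)=\eta(T)-\eta(0)$, which is bounded. By fatness,
\begin{equation}\label{drift}
\lim_{T\to\infty}\frac1T\int_0^Tv\,dt=0\qquad\text{if }\xi\neq0 .
\end{equation}

\begin{Lemma}
The operator $A$ is scalar at every point of $\cS_x$.
\end{Lemma}

\begin{proof}
Let $\Omega\subset\cS_x$ be the open set where the number of distinct eigenvalues of $A$ is maximal. It is invariant under all the $Z_\xi$. On $\Omega$ let $\mu_1<\mu_2<\cdots$ be these eigenvalues and $\Pi_i$ the spectral projections.

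By \eqref{A}, the bilinear map $\vartheta(\zeta,\zeta')=(Z_\zeta A)\zeta'$ is skew. Since $Z_\zeta\mu_j=0$, we have $\Pi_j\vartheta(\cdot,\Pi_j\cdot)=0$. By skewness,
\begin{equation}\label{skew}
\Pi_j\vartheta(\Pi_j\cdot,\cdot)=0 .
\end{equation}
The derivative of a spectral projection is
\begin{equation}\label{proj}
(Z_\zeta\Pi_i)\xi=\sum_{j\neq i}\frac{\Pi_j\vartheta(\zeta,\Pi_i\xi)+\Pi_i\vartheta(\zeta,\Pi_j\xi)}{\mu_i-\mu_j}.
\end{equation}

Fix $i$ and $\xi\in W$, and consider the vector field $Y=Z_{\Pi_i\xi}$ on $\Omega$. Its divergence with respect to $\nu$ is the trace of $\zeta\mapsto(Z_\zeta\Pi_i)\xi$. This trace is zero by \eqref{skew} and \eqref{proj}. For $\zeta=\Pi_i\xi$ the right-hand side of \eqref{proj} vanishes, by skewness and \eqref{skew}. So $\Pi_i\xi$ is constant along $Y$. Each trajectory of $Y$ is therefore a trajectory of $Z_\zeta$ for a fixed $\zeta$, and along it $A\zeta=\mu_i\zeta$. In particular $Y$ is complete.

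By \eqref{A}, the covector $b=\eta'-\mu_i\eta$ is constant along such a trajectory. On $\cS_x$ we have $\langle b,v\rangle=F_2-\mu_i$. By \eqref{drift}, this function has zero time average wherever $\Pi_i\xi\neq0$. By Fubini's theorem we can choose $\xi$ so that $\Pi_i\xi\neq0$ almost everywhere on $\Omega$. Since $Y$ preserves $\nu$, we obtain
\[
\int_\Omega\mu_i\,d\nu=\int_\Omega F_2\,d\nu\qquad\text{for every }i .
\]
So there is only one eigenvalue.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:SF}]
Write $A=\mu\,\mathrm{Id}$ and $b=\eta'-\mu\eta$. Fix $\xi\neq0$. Both $\mu$ and $b$ are invariant under the flow of $Z_\xi$. By homogeneity of $F_1$ and $F_2$ we have $\langle d\eta,v\rangle=\langle d\eta',v\rangle=0$ and $\langle\eta,v\rangle=1$ on $\cS_x$. Hence
\[
\langle db,v\rangle+d\mu=0 .
\]
Evaluate this identity on a tangent vector transported by the flow. The values of $db$ and $d\mu$ on it are constant in time. Averaging and using \eqref{drift}, we get $d\mu=0$. So $\mu$ is constant on $\cS_x$.

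Put $G=F_2-\mu F_1$. On $\cS_x$ we have $G=\langle b,v\rangle$, so $G$ has zero average along every trajectory of $Z_\xi$. By \eqref{inv}, $\tr S_G$ is constant along these trajectories. Since the flow preserves $\nu$,
\[
\int_{\cS_x}G\,d\nu=0,\qquad\int_{\cS_x}G\,\tr S_G\,d\nu=0 .
\]
By Theorem~\ref{th:mink}, $G$ is linear.
\end{proof}

\begin{rk}
The argument has to be global on $\cS_x$. On the five-dimensional Heisenberg group, with $D_x=\mathbb C^2$, the velocities of the standard normal geodesics move along Hopf circles. The gradient of $\operatorname{Re}(v_1^2/v_2)$ is constant on these circles. So, on the cone $|v_1|<|v_2|$ and for small $\varepsilon$, the function $|v|+\varepsilon\operatorname{Re}(v_1^2/v_2)$ is strongly convex and has the standard geodesics.
\end{rk}

\end{document}
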